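\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\step}[1]{\par\vspace{2ex}\noindent{\bf #1}}

\title{Long-time Sobolev stability of periodic traveling waves for the quadratic and cubic nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonvanishing periodic traveling waves of the quadratic and cubic Schr\"odinger equations are known to be orbitally stable in $H^1$. For the quadratic equation we prove stability in $H^s$ for times $\varepsilon^{-N}$, with $N$ arbitrary and $s$ large. This holds at any amplitude, outside a set of waves of Hausdorff dimension zero. For the cubic equation, stability holds for every wave, every integer $s\ge1$ and all times.
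\end{abstract}

\section{Introduction}

This paper concerns the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
iu_t+u_{xx}+|u|^pu=0,\qquad p=1,2,
\end{equation}
a standard model for wave envelopes in optics, plasmas and Bose gases. We study $T$-periodic perturbations of the traveling waves
\begin{equation}\label{wave}
\varphi(x,t)=e^{i(vx+(\omega-v^2)t)}r(x-2vt),\qquad vT\in2\pi\Z,
\end{equation}
where $r$ is real, nonconstant, nowhere zero and of minimal period $T$.

The orbital stability of these waves in $H^1$ was obtained by Angulo \cite{An} for $p=2$, and by Hakkaev, Iliev and Kirchev \cite{HIK} for $p=1,2$. Other periodic waves are treated in \cite{GH,GLT,AR}. The nonlinear stability results of these papers use the energy method, see \cite{GSS}, and so are confined to the energy space. For $p=1$ no known conservation law controls more than one derivative. A perturbation could therefore move its energy to short wavelengths and become large in $H^s$. For a perturbation of size $\varepsilon$ in $H^s$, linear stability and Gronwall's inequality exclude this only for times of order $\varepsilon^{-1}$.

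Much longer times are known for plane waves, that is, for constant $r$. Faou, Gauckler and Lubich \cite{FGL} proved that almost every linearly stable plane wave of the cubic equation on a torus is stable in $H^s$, $s\ge s_0(N)$, for times $\varepsilon^{-N}$. Wilson \cite{Wi} treated other powers. The related results that we know for nonconstant profiles start from an integrable equation. They concern small finite-gap solutions of the cubic equation on the two-dimensional torus \cite{MP}, or perturbations of the KdV equation \cite{KM,Hu}.

Our main result, Theorem \ref{t2}, gives stability in $H^s$ for times $\varepsilon^{-N}$ for the nonconstant waves of the quadratic equation. The wave may have any amplitude, and the equation has no adjustable parameter. The exceptional waves form a set of Hausdorff dimension zero. The perturbation need only be small in $H^1$ and bounded in $H^s$. Theorem \ref{t3} is the counterpart for the cubic equation, where a standard argument with higher conservation laws suffices.

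The proof of Theorem \ref{t2} builds an almost conserved $H^s$ energy from a Birkhoff normal form, following Bambusi and Gr\'ebert \cite{BG} and Delort and Szeftel \cite{DS}. The main difficulty is nonresonance. In contrast with the plane wave case, we have no formula for the frequencies $\Omega_k^\pm$ of the linearized equation, and they occur in exponentially close pairs. We use three facts.
\begin{enumerate}
\item The coefficients of the large-$k$ expansion of $\Omega_k^\pm$ are linearly independent functions of the wave. This follows from the algebraic independence of Eisenstein series.
\item The pairs split according to $\Omega_k^+-\Omega_k^-\sim2Skq^{2k}$ with $S\ne0$, where $q$ is the nome of the wave.
\item No condition on the low frequencies is needed, since the energy controls the low modes. Here we use that the high frequencies are asymptotically constant modulo $\Z$, an idea exploited by Bernier and Gr\'ebert \cite{BeG} to control low modes.
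\end{enumerate}

By the symmetries of (\ref{nls}) we may take $v=0$, $T=2\pi$ and $r>0$. The symbol $\int$ denotes the mean over a period, $(f,g)=\mathrm{Re}\int f\bar g$, $\|\cdot\|_s$ is the $H^s$ norm, and $\langle j\rangle=1+|j|$. The distance to the orbit is
$$d_s(u)=\inf_{\theta,\xi}\|u-e^{i\theta}r(\cdot-\xi)\|_s .$$
Equation (\ref{nls}) is globally well posed in $H^1$ \cite{Bo}. While $d_1(u)$ is small, $u$ stays away from zero and the nonlinearity is real analytic. Then $H^s$ regularity persists and the flow is continuous in $H^s$ for all $s\ge1$. It is therefore enough to prove our estimates for smooth solutions.

Section 2 treats $p=1$ and Section 3 treats $p=2$. Appendix 1 contains the spectral asymptotics, and Appendix 2 the small divisor estimates.

\section{Sobolev stability of periodic traveling waves for the quadratic Schr\"odinger equation}

For the equation
\begin{equation}\label{quad}
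iu_t+u_{xx}+|u|u=0
\end{equation}
a positive profile satisfies
$$r''-\omega r+r^2=0,\qquad r'^2-\omega r^2+\tfrac23r^3=c.$$
Up to translation, the profiles of minimal period $2\pi$ are the $cn^2$ waves of \cite{HIK}. We parametrize them by the Jacobi nome $q\in(0,1)$ of their modulus. In Weierstrass form, $r=\omega/2-6\wp(x-i\log q)$, where $\wp$ has periods $2\pi$ and $-2i\log q$. The classical expansions of $\wp$ and of its invariants give
\begin{equation}\label{fourier}
r=r_*+6\sum_{n\ne0}\frac{|n|q^{|n|}}{1-q^{2|n|}}e^{inx},
\end{equation}
\begin{equation}\label{eis}
E_2=2r_*-\omega,\qquad E_4=\omega^2,\qquad E_6=-6c-\omega^3 .
\end{equation}
Here $\omega>0$, $r_*=\int r$, and $E_2=1-24q^2-\dots$, $E_4=1+240q^2+\dots$, $E_6=1-504q^2-\dots$ are the Eisenstein series in $q^2$. The identity $\int(r^nr')'=0$ reads
\begin{equation}\label{mom}
\Big(\frac{2n}3+1\Big)\int r^{n+2}=(n+1)\omega\int r^{n+1}+nc\int r^{n-1},\qquad n\in\Z .
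\end{equation}

\begin{lem}\label{family}
The functions $\omega,r_*,c$ of $q$ are algebraically independent over $\mathbb C$. The functions $\omega$ and $\int r^2$ have positive derivatives in $q$.
\end{lem}

\begin{proof}
The series $E_2,E_4,E_6$ are algebraically independent \cite{Ma}, so (\ref{eis}) gives the first claim. The derivative of $\omega$ is positive because $E_4$ has positive coefficients. Let $D=\frac q2\frac d{dq}$. Ramanujan's equations $12DE_2=E_2^2-E_4$ and $3DE_4=E_2E_4-E_6$ give
$$6\omega Dr_*=\omega r_*^2+3c.$$
By (\ref{mom}) with $n=0,-1$, we have $\int r^2=\omega r_*$ and $r_*=-3c\int r^{-2}$. Since $\int r^2\int r^{-2}>1$, it follows that $-3c<\omega r_*^2$. Hence $Dr_*>0$ and $D(\omega r_*)>0$.
\end{proof}

We use the conserved functionals
$$P(u)=\int|u|^2,\quad Q(u)=(-iu_x,u),\quad M(u)=\int\Big(|u_x|^2+\omega|u|^2-\frac23|u|^3\Big).$$
For small $h=h_1+ih_2$,
$$M(r+h)-M(r)=(Lh,h)+\int\mathcal G(x,h),$$
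where $\mathcal G$ is real analytic and vanishes to third order at $h=0$, and
$$Lh=L_1h_1+iL_2h_2,\qquad L_1=-\partial_x^2+\omega-2r,\quad L_2=-\partial_x^2+\omega-r.$$
The Lam\'e operator $L_1$ has exactly one negative eigenvalue, and its kernel is spanned by $r'$ (see \cite{HIK}). The operator $L_2$ is nonnegative, and its kernel is spanned by $r$.

Put $b_1=\partial_\omega r$, which is even, and $b_2=iL_2^{-1}r'$, chosen odd. Then $Lb_1=-r$ and $Lb_2=ir'$. Also $(ir',b_2)>0$, and $(r,b_1)>0$ by Lemma \ref{family}. By parity, the symplectic form $(if,g)$ is therefore nondegenerate on the real span of $ir,r',b_1,b_2$, and $(ib_1,b_2)=0$. Let $X$ be the symplectic complement of this span. The next lemma is the usual reduction by symmetries; compare \cite{GSS,Ba}.

\begin{lem}\label{red}
On $X$ one has $(Lz,z)\gtrsim\|z\|_1^2$. Every $u$ with small $d_1(u)$ can be written as
$$u=e^{i\theta}U(\cdot-\xi),\qquad U=r+\alpha_1b_1+\alpha_2b_2+z,\qquad z\in X,$$
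so that, with $\eta=(P(u)-P(r),Q(u))$, the following hold.
\begin{enumerate}
\item[(i)] $\alpha$ is an analytic function of $\eta$, $P(z)$, $Q(z)$, $(z,b_l)$ and $(z,ib_l')$, $l=1,2$.
\item[(ii)] $\Delta_s:=\|z\|_s+|\eta|\asymp d_s(u)$ for each $s\ge1$.
\item[(iii)] Along solutions, $\eta$ is constant and $2(iz_t,\cdot)=d_zH$ on $X$, where $H(z,\eta)=M(U)-M(r)$.
\item[(iv)] If $d_1(u(0))$ is small, then $d_1(u(t))\lesssim d_1(u(0))$ for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $(Lb_1,b_1)<0$, and $(Lb_l,z)=0$ for $z\in X$. Since $L$ has one negative eigenvalue, $(Lz,z)\ge0$ on $X$, with equality only on $X\cap\ker L=\{0\}$. Coercivity follows by compactness.

The implicit function theorem gives $\theta,\xi$ that remove the components along $ir$ and $r'$, with $\|U-r\|_1\lesssim d_1(u)$. Applied to
$$\eta_1=2(r,b_1)\alpha_1+P(U-r),\qquad \eta_2=-2(ir',b_2)\alpha_2+Q(U-r),$$
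it gives (i) and $\Delta_s\asymp\|U-r\|_s$. If $\tilde r$ is a point of the orbit nearest to $U$ in $H^s$, then $\|\tilde r-r\|_1\lesssim d_s(u)$. The orbit is a smooth embedded torus, so all Sobolev distances on it are equivalent. This proves (ii).

The function $U$ satisfies $2iU_t=\nabla M+a_1(t)\nabla P+a_2(t)\nabla Q$ for some real $a_1,a_2$. Pair this with the variation $\delta U$ produced by $\delta z$ at fixed $\eta$. The last two terms vanish, and $(iU_t,\delta U)=(iz_t,\delta z)$. This is (iii). Finally, $H=(Lz,z)+O(|\eta|^2)+O(\Delta_1^3)$ is conserved, and a continuity argument gives (iv).
\end{proof}

\begin{thm}\label{t2}
Let $r$ be the wave with nome $q$, and let $u$ solve $(\ref{quad})$.
\begin{enumerate}
\item[(a)] For every $q$ there is $C$ such that, if $d_1(u(0))$ is small, then $d_1(u(t))\le Cd_1(u(0))$ for all $t\in\R$.
\item[(b)] There is a set $\cE\subset(0,1)$ of Hausdorff dimension zero with the following property. For $q\notin\cE$ and each integer $N\ge1$ there is $s_0$, and for $s\ge s_0$ and $B>0$ there are $C,\varepsilon_0>0$, such that
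$$d_1(u(0))\le\varepsilon\le\varepsilon_0,\qquad d_s(u(0))\le B$$
imply
$$d_s(u(t))\le C\,d_s(u(0))\qquad\text{for }|t|\le\varepsilon^{-N}.$$
For almost every $q$ one may take $s_0=2^{10}(N+1)^3$.
\end{enumerate}
\end{thm}

Part (a) is Theorem 2.1 of \cite{HIK} with a linear bound. Lemma \ref{family} replaces the two inequalities that are read from graphs there. Part (b) is the new statement. We do not know whether the exceptional set or the restriction on time is necessary.

The proof of (b) rests on the following proposition. The sets $\cE_{R,\tau}$ are defined in Appendix 2.

\begin{prop}\label{p2}
Let $R\ge3$ and $\tau\ge1$ be integers, $q\notin\cE_{R,\tau}$, $s_1=8R\tau$ and $s\ge s_1$. On the set of $u\in H^s$ with $d_{s_1}(u)$ small there is a functional $\cJ$ such that
$$|\cJ(u)|+d_1(u)^2\asymp d_s(u)^2$$
and, along smooth solutions,
$$\Big|\frac d{dt}\cJ(u)\Big|\lesssim d_s(u)^2\,d_{s_1}(u)^{R-1}.$$
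\end{prop}

\noindent{\bf Proof.} We use the coordinates $z_j$ on $X$ from Lemma \ref{spec}(iii). There is one mode for each integer $j$ with $|j|>k_0$. There are also finitely many low modes, all of which are given the wave number $j=0$. In these coordinates $i\dot z_j=\partial H/\partial\bar z_j$, and we normalize the Poisson bracket by $\dot F=\{H,F\}$. The form $H_2=(Lz,z)$ is
$$H_2=\sum_{\rm low}\Omega_j|z_j|^2+\sum_{k>k_0}\Big[\Omega_k(|z_k|^2+|z_{-k}|^2)+2\gamma_k\mathrm{Re}(z_k\bar z_{-k})\Big],$$
where $\gamma_k$ decays exponentially. With $K\ge k_0$ from Lemma \ref{div}(ii), put
$$Q_0=\sum j|z_j|^2,\qquad J_2=\sum_{|j|>K}|j|^{2s}|z_j|^2 .$$
Then $J_2$ commutes with $H_2$ and $Q_0$, and $J_2+\Delta_1^2\asymp\Delta_s^2$.

\step{Classes of polynomials.} Write $z_j^+=z_j$ and $z_j^-=\bar z_j$. To an ordered tuple $\bj=((j_1,\sigma_1),\dots,(j_d,\sigma_d))$ we attach the monomial $z_\bj=\prod z_{j_i}^{\sigma_i}$ and the momentum $\cM(\bj)=\sum\sigma_ij_i$. Let $\mu_l(\bj)$ be the $l$-th largest of the $\langle j_i\rangle$, with $\mu_l=1$ if $l>d$. Let $\cP_d^{m,\nu}$ consist of the forms $\sum F_\bj z_\bj$ of degree $d\ge0$ such that
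$$|F_\bj|\le C_A\,\mu_1^m\mu_3^{4\tau\nu}\langle\cM(\bj)\rangle^{-A}\qquad\text{for every }A .$$
The vector field of $Q_0$ is unbounded, so we keep $Q_0$ as a separate variable. Let $\cA_n^{m,\nu}$ be the span of the products
$$\eta^aQ_0^bF,\qquad F\in\cP_d^{m,\nu-b},\quad 0\le b\le\nu,\quad |a|+2b+d=n .$$
We call $n$ the degree. Note that $J_2\in\cA_2^{2s,0}$.

Under multiplication of forms, the indices $d,m,\nu$ add. The indices $m,\nu$ also add under brackets. To see this, contract two tuples $(\mathbf i,k)$ and $(\bj,k)$, of momenta $\cM_1$ and $\cM_2$, over the mode $k$. Since $\langle k\rangle\lesssim\langle\cM_2\rangle\mu_1(\bj)$, we have
$$\mu_l(\mathbf i,k)\lesssim\langle\cM_2\rangle\,\mu_l(\mathbf i,\bj)\quad\text{for every } l,$$
and symmetrically for $(\bj,k)$. The extra factors are absorbed by increasing $A$, and
$$\sum_k\langle\cM_1\rangle^{-A}\langle\cM_2\rangle^{-A}\lesssim\langle\cM(\mathbf i,\bj)\rangle^{-A}\qquad(A\ge2).$$
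The bracket with $Q_0$ multiplies $F_\bj$ by $-i\cM(\bj)$, so it preserves each class. By the Leibniz rule,
\begin{equation}\label{br}
\{\cA_n^{m,\nu},\cA_{n'}^{m',\nu'}\}\subset\cA_{n+n'-2}^{m+m',\nu+\nu'},\qquad\{Q_0,\cA_n^{m,\nu}\}\subset\cA_n^{m,\nu}.
\end{equation}

Let $\nu\le2R-4$. Since $\mu_1\lesssim\mu_2\langle\cM\rangle$, the coefficients of a form in $\cP_d^{2s,\nu}$ are $O(\mu_1^s\mu_2^s\mu_3^{s_1-1}\langle\cM\rangle^{-2})$. Apply Young's convolution inequality, with the two highest factors in $\ell^2$ and the others in $\ell^1$. Forms of degree one have rapidly decreasing coefficients, and $Q_0$ is a bounded form on $H^1$. Hence, for $F\in\cA_n^{2s,\nu}$ with $n\ge2$,
\begin{equation}\label{tame}
|F|\lesssim\Delta_s^2\Delta_{s_1}^{n-2},\qquad|dF[Y]|\lesssim\delta\,\Delta_s^2\Delta_{s_1}^{n-2},
\end{equation}
whenever $\|Y\|_s\le\delta\Delta_s$ and $\|Y\|_{s_1}\le\delta\Delta_{s_1}$.

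\step{Estimates for $H$.} Writing $\alpha b=\alpha_1b_1+\alpha_2b_2$, we have
$$H=H_2+(L\alpha b,\alpha b)+\int\mathcal G(x,\alpha b+z).$$
Apart from a function of $\eta$ alone, the Taylor series of $H$ in $(z,\eta)$ is $H_2+H_3+\cdots$. By Lemma \ref{red}(i), each $H_n$ with $n\ge3$ is a polynomial in $\eta$, $Q(z)$ and integrals $\int g(x)z^l\bar z^{l'}$ with $g$ smooth. By Lemma \ref{spec}(iii), these integrals and $Q-Q_0$ belong to the classes $\cP^{0,0}$. The power of $Q_0$ is at most $\lfloor n/2\rfloor\le2n-5$, so
\begin{equation}\label{Hn}
H_n\in\cA_n^{0,2n-5},\qquad n\ge3 .
\end{equation}

The vector field of $H-H_2$ has the form $a(z,\eta)X_{Q_0}+Y(z,\eta)$. Here $X_{Q_0}$ is the field of $Q_0$, and $Y$ is computed with $Q_0$ held fixed. Replace $(z,\bar z,\eta)$ by $\zeta(z,\bar z,\eta)$, where $\zeta$ is complex and $|\zeta|\Delta_1$ is below a small constant. Then $a$ and $Y$ are holomorphic in $\zeta$ and $|a|\lesssim1$. The tame product estimate in $H^\rho$ gives $\|Y\|_\rho\lesssim|\zeta|\Delta_\rho$ for each $\rho\ge1$. By Cauchy's estimates, the tails of the Taylor series that start at degrees $l$ and $l+1$ satisfy
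\begin{equation}\label{tail}
|a_{\ge l}|\lesssim\Delta_1^l,\qquad\|Y_{\ge l+1}\|_\rho\lesssim\Delta_1^l\Delta_\rho .
\end{equation}

\step{The homological equation.} We claim that for $F\in\cA_n^{0,\nu}$ with $n\le R$ there are $\chi\in\cA_n^{0,\nu+1}$ and $Z\in\cA_n^{0,\nu}$ such that
\begin{equation}\label{hom}
\{H_2,\chi\}=F-Z,\qquad\{Z,J_2\}=0 .
\end{equation}

First let $F\in\cP_d^{0,\nu}$. Call $\bj$ balanced if $\sum_{|j_i|=k}\sigma_i=0$ for every $k>K$, and let $Z$ be the balanced part of $F$. It commutes with $J_2$. Group the other tuples into finite blocks, whose members differ by reversals $j_i\to-j_i$. On a block, $\{H_2,\cdot\}$ is diagonalized by sums and differences in each position. Its eigenvalues are
$$-iD_\theta,\qquad D_\theta=\sum_i\sigma_i(\Omega_{|j_i|}+\theta_i\gamma_{|j_i|}),\qquad\theta_i=\pm1,$$
where a low mode contributes its own frequency and no $\gamma$. Lemma \ref{div}(ii) gives $|D_\theta|\gtrsim\mu_3^{-2\tau}$.

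The entry of the inverse matrix that reverses a set $I$ of positions is the mean over $\theta$ of $iD_\theta^{-1}\prod_{l\in I}\theta_l$. For $I=\emptyset$ it is $O(\mu_3^{2\tau})$. Otherwise, let $k=|j_l|$ be the largest reversed wave number. Pairing the terms $\theta_l=\pm1$ bounds the entry by $C|\gamma_k|\mu_3^{4\tau}$. The reversal changes $\cM$ by at most $2Rk$, and the exponential decay of $\gamma_k$ absorbs this change. So we obtain $\chi\in\cP_d^{0,\nu+1}$.

For a term $Q_0^bF$ we use
$$\{H_2,Q_0^b\chi\}=Q_0^b(F-Z)+bQ_0^{b-1}\{H_2,Q_0\}\chi .$$
The form $\{H_2,Q_0\}$ has coefficients $O(k\gamma_k)$, so it lies in $\cP_2^{0,0}$. The last term is therefore in the same class $\cA$ as $Q_0^bF$, with a lower power of $Q_0$. Induction on $b$ proves (\ref{hom}), since the factors $\eta^a$ are constants for the bracket.

\step{The estimate for $\cJ$.} We work with formal series graded by degree. For $n=3,\dots,R$ in turn, let $F$ be the term of degree $n$ in the current Hamiltonian. Solve (\ref{hom}) for $\chi_n\in\cA_n^{0,2n-4}$ and apply $\exp\{\chi_n,\cdot\}$. Property (\ref{Hn}) is preserved, by (\ref{br}) and because $\{\chi_n,H_2\}=Z-F\in\cA_n^{0,2n-5}$.

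The composition $\mathcal T$ of these maps preserves brackets, and all terms of $\mathcal TH$ of degree at most $R$ commute with $J_2$. Define
$$\cJ=J_2+J_3+\dots+J_R$$
as the part of $\mathcal T^{-1}J_2$ of degree at most $R$. By (\ref{br}), $J_n\in\cA_n^{2s,2n-4}$. So (\ref{tame}) gives $|\cJ-J_2|\lesssim\Delta_s^2\Delta_{s_1}$, which proves the first assertion.

The series $\{H,\mathcal T^{-1}J_2\}=\mathcal T^{-1}\{\mathcal TH,J_2\}$ has no terms of degree at most $R$. The same is then true of $\{H,\cJ\}$. Hence, along a smooth solution,
$$\frac{d\cJ}{dt}=\sum_{n=2}^R\Big(a_{\ge R+1-n}\{Q_0,J_n\}+dJ_n[Y_{\ge R+2-n}]\Big).$$
By (\ref{br}), (\ref{tame}) and (\ref{tail}), the $n$-th summand is $O(\Delta_1^{R+1-n}\Delta_s^2\Delta_{s_1}^{n-2})$. This proves the second assertion. $\Box$

\step{Proof of Theorem \ref{t2}.} Part (a) is Lemma \ref{red}(iv). For (b), put
$$\cE=\bigcup_R\bigcap_\tau\cE_{R,\tau}.$$
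This set has dimension zero by Lemma \ref{div}(i). Given $q\notin\cE$, take $R=2N+2$, choose $\tau$ with $q\notin\cE_{R,\tau}$, and put $s_0=2s_1=16R\tau$.

For $s\ge s_0$, Lemma \ref{red}(ii) and interpolation give $d_{s_1}^2\lesssim d_1d_s$. Suppose that $d_s(u(t))\le C_1d_s(u(0))$ on an interval containing $0$. By (a), $d_{s_1}\le C\varepsilon^{1/2}$ there. For small $\varepsilon$, Proposition \ref{p2} and (a) then give
$$d_s(u(t))^2\le\big(C_0+C_2|t|\varepsilon^{N+1/2}\big)\,d_s(u(0))^2,$$
where $C_0$ does not depend on $C_1$ or $B$. Choose $C_1^2=C_0+2$, and then $\varepsilon_0$ so small that also $C_2\varepsilon_0^{1/2}\le1$. A continuity argument extends the bound to $|t|\le\varepsilon^{-N}$.

By Lemma \ref{div}(i), the sets $\cE_{R,8R^2}$ have dimension less than one. So for almost every $q$ we may take $\tau=8R^2$, which gives $s_0=2^{10}(N+1)^3$. $\Box$

\section{Sobolev stability of periodic traveling waves for the cubic Schr\"odinger equation}

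For the equation
\begin{equation}\label{cub}
iu_t+u_{xx}+|u|^2u=0
\end{equation}
the positive profiles of minimal period $2\pi$ are
$$r=\sqrt2\,\alpha\,dn(\alpha x;\kappa),\qquad\alpha=\mathbf K(\kappa)/\pi,\qquad\omega=(2-\kappa^2)\alpha^2,\qquad0<\kappa<1,$$
where $\mathbf K$ is the complete elliptic integral of the first kind. In $M$ we replace $\frac23|u|^3$ by $\frac12|u|^4$, so that $L_1=-\partial_x^2+\omega-3r^2$ and $L_2=-\partial_x^2+\omega-r^2$. These operators have the spectral properties listed in Section 2, and $dP(r)/d\omega>0$ \cite{An}. Lemma \ref{red} therefore holds with the same proof.

\begin{thm}\label{t3}
For every $\kappa\in(0,1)$ there is $\varepsilon_0>0$ with the following property. For each integer $s\ge1$ and $B>0$ there is $C$ such that every solution of $(\ref{cub})$ with $d_1(u(0))\le\varepsilon_0$ and $d_s(u(0))\le B$ satisfies
$$d_s(u(t))\le C\,d_s(u(0))\qquad\text{for all }t\in\R .$$
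\end{thm}

\begin{proof}
The case $s=1$ is Lemma \ref{red}(iv). For $s\ge2$, equation (\ref{cub}) has a conserved functional $I_s=\int|\partial_x^su|^2+R_s(u)$, where $R_s$ is a continuous polynomial on $H^{s-1}$. It is invariant under phase rotations and translations \cite{ZS,Zh}.

Thus $(\nabla I_s,i\nabla M)=0$ on smooth functions. Differentiating at $r$, where $\nabla M=0$, gives $L(i\nabla I_s(r))=0$. So $\nabla I_s(r)$ is a real combination of $r$ and $ir'$, and $\tilde I=I_s-a_1P-a_2Q$ is critical at $r$ for suitable constants $a_1,a_2$. On bounded subsets of $H^{s-1}$ we obtain
$$\tilde I(r+h)-\tilde I(r)=\int|\partial_x^sh|^2+O(\|h\|_{s-1}^2).$$
Take $h=U-r$ as in Lemma \ref{red}. Conservation of $\tilde I$ gives
$$d_s(u(t))^2\lesssim d_s(u(0))^2+d_{s-1}(u(t))^2,$$
and the theorem follows by induction on $s$.
\end{proof}

\section{Appendix 1}

We return to the quadratic equation. A normal mode $z=e^{-i\Omega t}u+e^{i\Omega t}\bar v$ of $iz_t=Lz$ corresponds to a solution $\Phi=(u,v)^T$ of
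\begin{equation}\label{eig}
(-\partial_x^2+V)\Phi=\Omega\begin{pmatrix}1&0\\0&-1\end{pmatrix}\Phi,\qquad V=\omega-r\Gamma,\quad\Gamma=\frac12\begin{pmatrix}3&1\\1&3\end{pmatrix}.
\end{equation}
By (\ref{fourier}), this problem makes sense for complex $q$ near $(0,1)$.

\begin{lem}\label{spec}
For $q_0\in(0,1)$ there are a complex disc $\mathcal D$ about $q_0$ and an integer $k_0$ with the following properties. For $k>k_0$, problem $(\ref{eig})$ has eigenvalues $\Omega_k^\pm=\Omega_k\pm\gamma_k$, holomorphic in $q\in\mathcal D$, with even and odd eigenfunctions respectively.
\begin{enumerate}
\item[(i)] For every $n$, uniformly in $\mathcal D$,
$$\Omega_k=k^2+\sum_{j=0}^nc_j(q)k^{-2j}+O(k^{-2n-2}).$$
The functions $c_j$ are analytic and linearly independent on $(0,1)$.
\item[(ii)] Uniformly in $\mathcal D$, $\gamma_k=kq^{2k}(S+o(1))$, where $S\ne0$ is a constant.
\item[(iii)] For $q=q_0$ there are symplectic coordinates $z=\sum(z_ju_j+\bar z_j\bar v_j)$ on $X$ in which $H_2$ has the form stated in Section 2. The Fourier coefficients of $\Phi_j=(u_j,v_j)^T$ satisfy
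\begin{equation}\label{loc}
|\hat\Phi_j(l)|\le C_A\langle l-j\rangle^{-A}\qquad\text{for every }A .
\end{equation}
Moreover, $\|z\|_s^2\asymp\sum\langle j\rangle^{2s}|z_j|^2$ and $Q-Q_0\in\cP_2^{0,0}$.
\end{enumerate}
\end{lem}

\step{A1. Reduction to two modes.} We use the Lyapunov--Schmidt reduction familiar for Hill operators \cite{DM}. Choose $\mathcal D$ so that $0<|q|\le q_1<1$ on its closure, and let $C_0=1+2\sup_{\mathcal D}\|V\|_\infty$. For $V=0$ the problem is self-adjoint, so every eigenvalue lies within $C_0$ of some $\pm k^2$.

Let $|\Omega-k^2|\le C_0$ with $k$ large. Let $G$ be the Fourier multiplier
$$G_j=\mathrm{diag}\big((j^2-\Omega)^{-1},(j^2+\Omega)^{-1}\big),$$
with the first entry replaced by zero for $j=\pm k$. Then
\begin{equation}\label{G}
|G_j|\lesssim\langle j-k\rangle^{-1}\langle j+k\rangle^{-1}\lesssim k^{-1}.
\end{equation}
Put $\mathbf e=(1,0)^T$, $e_{\pm k}=e^{\pm ikx}\mathbf e$ and $\psi_{\pm k}=(1+GV)^{-1}e_{\pm k}$. For a small fixed $\delta>0$, the Neumann series converges in the norm $\sum_je^{\delta|j\mp k|}|\hat\psi(j)|$. In this norm, $\psi_{\pm k}-e_{\pm k}$ and $\partial_\Omega\psi_{\pm k}$ are $O(1/k)$.

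Let $\mathsf a(\Omega)$ and $\mathsf b(\Omega)$ be the components of $V\psi_k$ and $V\psi_{-k}$ along $e_k$. Their $\Omega$-derivatives are $O(1/k)$, and $\mathsf b$ is exponentially small. Since $V$ is even, the solutions of (\ref{eig}) are the functions $\alpha_+\psi_k+\alpha_-\psi_{-k}$ with
\begin{equation}\label{two}
(k^2-\Omega+\mathsf a)\alpha_\pm+\mathsf b\,\alpha_\mp=0 .
\end{equation}
By contraction, each equation $\Omega=k^2+\mathsf a\pm\mathsf b$ has exactly one solution $\Omega_k^\pm$ in the disc, and it is holomorphic in $q$. The eigenfunction is $\psi_k\pm\psi_{-k}$. Subtracting the two equations gives
\begin{equation}\label{gb}
2\gamma_k=(1+O(1/k))\big(\mathsf b(\Omega_k^+)+\mathsf b(\Omega_k^-)\big).
\end{equation}

\step{B1. The expansion of $\Omega_k$.} In (\ref{eig}) put $\Omega=-\lambda^2$, $u'/u=\lambda+w$ and $v=\beta u$. We obtain
$$2\lambda w+w^2+w'=\omega-\frac r2(3+\beta),\qquad2\lambda^2\beta+2(\lambda+w)\beta'+\beta''=\frac r2(\beta^2-1).$$
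These equations determine formal series $w=\sum_{n\ge1}w_n\lambda^{-n}$ and $\beta=\sum_{n\ge2}\beta_n\lambda^{-n}$ recursively. Give $\omega,r,r_*$ the weight $2$, $r'$ the weight $3$ and $c$ the weight $6$. By the profile equation, $w_n$ and $\beta_n$ are homogeneous polynomials in $\omega,r,r'$ of weights $n+1$ and $n$.

For even $n$, $w_n$ is odd in $x$ and has mean zero. For odd $n$, the first integral and (\ref{mom}) show that $\int w_n$ is a homogeneous polynomial in $\omega,r_*,c$ of weight $n+1$. Inverting the periodicity condition $\lambda+\int w=ik$ therefore gives a formal series
$$-\lambda^2=k^2+\sum_{j\ge0}c_jk^{-2j},$$
in which $c_j$ is a homogeneous polynomial in $\omega,r_*,c$ of weight $2j+2$.

The same computation applies to the constant solution $r=\omega=1$, $c=-1/3$. There $w$ and $\beta$ are constant in $x$, and the series is that of the dispersion relation $\Omega=k^2\sqrt{1-k^{-2}}$. None of its coefficients vanishes. So the $c_j$ are nonzero polynomials of distinct weights. By Lemma \ref{family}, they are linearly independent functions of $q$.

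Given $A$, truncate $w$ and $\beta$ at a high order and solve the periodicity condition for $\lambda$ near $ik$. This gives a periodic function $e_k+O(1/k)$ that solves (\ref{eig}) with $\tilde\Omega=-\lambda^2$ and error $O(k^{-A})$. The reduction A1 yields (\ref{two}) with the same error and $\alpha_+=1+O(1/k)$, $\alpha_-=O(1/k)$. Since $\mathsf b$ is exponentially small, $\Omega_k^\pm=\tilde\Omega+O(k^{-A})$. This proves (i).

\step{C1. The estimate for $\gamma_k$.} The function $y=V\psi_{-k}$ is the sum of the Neumann series for $y=Ve_{-k}-VGy$. Put $Y_j=k^{-1}q^{-j-k}\hat y(j)$. Then $k^{-1}q^{-2k}\mathsf b$ is the first component of $Y_k$. By (\ref{fourier}),
$$q^{-n}\hat V(n)=-6n_+\Gamma+W_n,\qquad|W_n|\lesssim q_1^{|n|},\quad n_+=\max(n,0).$$
So $Y$ is, coordinate by coordinate, the sum of the Neumann series for
$$Y=Y^0+Y^1+T_0Y+T_1Y,$$
where $Y_j^0=-6(1+j/k)_+\Gamma\mathbf e$, $Y_j^1=k^{-1}W_{j+k}\mathbf e$, and
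\begin{align*}
(T_0Y)_j&=6\Gamma\sum_{|i|<k}(j-i)_+G_iY_i,\\
(T_1Y)_j&=6\Gamma\sum_{|i|\ge k}(j-i)_+G_iY_i-\sum_iW_{j-i}G_iY_i .
\end{align*}
Fix $1<\vartheta<1/q_1$ and $\Lambda>1$. We use the norm $\sup_j|Y_j|/\varpi_j$, where
$$\varpi_j=\frac{1+j+k}k\,e^{\Lambda(1+j/k)}\quad\text{for }|j|\le k,$$
$\varpi_j=\vartheta^{j+k}\varpi_{-k}$ for $j<-k$, and $\varpi_j=\vartheta^{j-k}\varpi_k$ for $j>k$.

For large $k$ we have $\varpi_i\lesssim\vartheta^{|i-j|}\varpi_j$ and $\sum_{|i|\ge k}(j-i)_+\varpi_i\lesssim\varpi_j$. So (\ref{G}) gives $\|T_1\|=O(1/k)$. It also gives $\|T_0Y^1\|=O(1/k)$, while $Y^0$ and $Y^1$ are bounded.

To estimate $T_0$, note that for $-k<i<j\le k$,
\begin{equation}\label{ker}
|G_i|\varpi_i\le\frac{Ce^{\Lambda(1+i/k)}}{k(k-i)},\qquad\frac{j-i}{k-i}\le\frac{j+k}{2k}.
\end{equation}
For $j\le k$ this bounds $\sum_{|i|<k}(j-i)_+|G_i|\varpi_i$ by $C\varpi_j/\Lambda$, with $C$ independent of $\Lambda$. For $j>k$, write $j-i=(k-i)+(j-k)$. The second part adds at most $C(j-k)\varpi_kk^{-1}\log k$. Hence
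$$\|T_0\|\le C/\Lambda+O(k^{-1}\log k)\le\tfrac12$$
if first $\Lambda$ and then $k$ are large. As $Y_k^1$ is exponentially small,
$$Y_k=\sum_{n\ge0}(T_0^nY^0)_k+O(1/k),$$
and the series is dominated by a geometric one.

For $|i|<k$ we have $k^2G_i=\mathsf D(i/k)(1+O(1/k))$, where
$$\mathsf D(x)=\mathrm{diag}\big((x^2-1)^{-1},(x^2+1)^{-1}\big).$$
Each term of the series is thus asymptotically a Riemann sum for an integral over a simplex. The integrand is continuous in the open simplex, and bounded by the second inequality in (\ref{ker}). Therefore $Y_k\to\mathcal Y(1)$ uniformly in $q$ and $\Omega$, where $\mathcal Y$ is continuous on $[-1,1]$ and
$$\mathcal Y(x)=-6(1+x)\Gamma\mathbf e+6\Gamma\int_{-1}^x(x-t)\mathsf D(t)\mathcal Y(t)\,dt .$$
By (\ref{gb}), the asymptotic formula in (ii) holds with $S=\mathcal Y_1(1)$.

\step{D1. The constant $S$ is not zero.} We have
\begin{equation}\label{ode}
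\mathcal Y''=6\Gamma\mathsf D\mathcal Y,\qquad\mathcal Y(-1)=0,\qquad\mathcal Y'(-1)=-(9,3)^T .
\end{equation}
The first-order system for $(\mathcal Y,\mathcal Y')$ has simple poles at $x=\pm1$. The residue $\mathsf N$ maps $(\mathcal Y,\mathcal Y')$ to $(0,\pm3\mathcal Y_1\Gamma\mathbf e)$, and $\mathsf N^2=0$. So there is a local fundamental matrix $\mathsf F(x)(1+\mathsf N\log(1\mp x))$, with $\mathsf F$ holomorphic and $\mathsf F(\pm1)=1$. In particular, a solution with $\mathcal Y_1(\pm1)=0$ is holomorphic at $\pm1$.

Suppose that $S=0$. Then
$$f=\frac{\mathcal Y_1}{x^2-1}+\frac{\mathcal Y_2}{x^2+1},\qquad g=\frac{\mathcal Y_1}{x^2-1}-\frac{\mathcal Y_2}{x^2+1}$$
are holomorphic in the unit disc and at both points $\pm1$. We have $\mathcal Y_1+\mathcal Y_2=x^2f-g$ and $\mathcal Y_1-\mathcal Y_2=x^2g-f$, so
$$(x^2f-g)''=12f,\qquad(x^2g-f)''=6g .$$
The Taylor coefficients at zero therefore satisfy
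$$g_{n+2}=\frac{(n+5)(n-2)}{(n+1)(n+2)}f_n,\qquad f_{n+2}=\frac{(n+4)(n-1)}{(n+1)(n+2)}g_n .$$

The chains starting at $g_0$ and $g_1$ terminate, and give the solutions $(2x^2,-1)$ and $(0,x)$. The chains starting at $f_0$ and $f_1$ do not terminate. They give an even and an odd solution with radius of convergence one. Each of these two must be singular at one of $\pm1,\pm i$, the only finite singular points of (\ref{ode}). Its components are powers of $x$ times series in $x^4$, so it is singular at all four.

The even and odd parts of $(f,g)$ are holomorphic at $1$, so neither of these two solutions can occur in $(f,g)$. Hence $(f,g)=(2ax^2,-a+bx)$ for some constants $a,b$, that is,
$$\mathcal Y_1+\mathcal Y_2=2ax^4+a-bx,\qquad\mathcal Y_1-\mathcal Y_2=-3ax^2+bx^3 .$$
The condition $\mathcal Y(-1)=0$ gives $b=-3a$. The conditions on $\mathcal Y'(-1)$ then give $5a=12$ and $3a=6$, a contradiction. This proves (ii).

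\step{E1. The coordinates.} Let $q=q_0$. The operator $-iL$ preserves $X$. It is skew-adjoint there for the scalar product $(Lz,z')$, with compact resolvent and trivial kernel. So $X$ has a complete system of smooth normal modes with $\Omega>0$ and $\int(|u|^2-|v|^2)=1$. Their amplitudes $\zeta$ are symplectic coordinates, and $H_2=\sum\Omega|\zeta|^2$.

By A1, all but finitely many of these modes are
$$\Psi_k^\pm=n_\pm^{-1}(\psi_k\pm\psi_{-k})\big|_{\Omega=\Omega_k^\pm},\qquad n_\pm=\sqrt2+O(1/k).$$
The difference $n_+-n_-$ is exponentially small, because $\gamma_k$ and the overlap of $\psi_k$ with $\psi_{-k}$ are. Hence $\Phi_{\pm k}=(\Psi_k^+\pm\Psi_k^-)/\sqrt2$ satisfy (\ref{loc}). This unitary change of basis gives the stated form of $H_2$.

Since $z_j=\int(z\bar u_j-\bar z\bar v_j)$, the equivalence of norms follows from (\ref{loc}) and Schur's test. Finally, write $-i\partial_x\Phi_j=j\Phi_j+\tilde\Phi_j$, where $\tilde\Phi_j$ also satisfies (\ref{loc}). In $Q(z)$, the terms $j\Phi_j$ produce $Q_0$, because the coordinates are symplectic. The terms $\tilde\Phi_j$ produce a form in $\cP_2^{0,0}$. This proves (iii). $\Box$

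\section{Appendix 2}

Give the frequencies $\Omega_k^\pm$ the label $k$, and the low frequencies the label $0$. A \emph{divisor} is a sum of at most $R$ frequencies with signs $\pm$, repetitions allowed. Let $\ell_k$ be the sum of the signs of its terms with label $k$. The numbers $\mu_l$ are formed from the labels as in Section 2.

Put $\delta_k=\Omega_k-k^2-c_0$. A divisor whose labels all exceed $k_0$ equals $\sum\ell_k(k^2+c_0)+f$, where
$$f(q)=\sum_k\ell_k\delta_k+\sum_k\ell_k'\gamma_k,\qquad\ell_k'\in\Z,\quad\sum_k|\ell_k'|\le R .$$
Let $\mathcal F_K$ be the family of these $f$ for which all labels exceed $K$ and some $\ell_k$ is nonzero. Let $k_f$ be the largest label. We define $\cE_{R,\tau}$ as the set of $q\in(0,1)$ such that, for arbitrarily large $K$, some $f\in\mathcal F_K$ satisfies $|f(q)|<k_f^{-\tau}$.

\begin{lem}\label{div}
{\rm(i)} For $\tau>3R$, the Hausdorff dimension of $\cE_{R,\tau}$ is at most $4R^2/(\tau-3R)$.

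{\rm(ii)} If $q\notin\cE_{R,\tau}$, there is $K$ such that every divisor $D$ with $\ell_k\ne0$ for some $k>K$ satisfies $|D|\gtrsim\mu_3^{-2\tau}$.
\end{lem}

\step{A2. The estimate for the derivatives of $f$.} Let $q_0$ be transcendental and not a zero of the Wronskian of $c_1,\dots,c_R$. By Lemma \ref{spec}(i), this excludes only countably many points. We claim that there are $K$ and an interval $\mathcal U$ about $q_0$ such that
\begin{equation}\label{trans}
\max_{0\le j\le R}|f^{(j)}(q)|\gtrsim k_f^{-3R},\qquad q\in\mathcal U,\quad f\in\mathcal F_K .
\end{equation}
If not, there are sequences $q\to q_0$ and $f\in\mathcal F_K$ with $K\to\infty$, along which the left side is $o(k_f^{-3R})$. We pass to subsequences freely.

Let $k_*$ be the least $k$ with $\ell_k\ne0$, and put
$$t_j=\sum_k\ell_kk^{-2j},\qquad\rho=\max_{1\le j\le R}|t_j| .$$
Consider the polynomial $\Pi(x)=x\prod(x-k^{-2})$, the product being over $k\ne k_*$ with $\ell_k\ne0$. It has degree at most $R$, bounded coefficients and no constant term. Thus
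$$\rho\gtrsim\Big|\sum_k\ell_k\Pi(k^{-2})\Big|=|\ell_{k_*}\Pi(k_*^{-2})|\gtrsim k_*^{-3R}\ge k_f^{-3R}.$$
The $t_j$ satisfy the linear recurrence with characteristic polynomial $\prod_{\ell_k\ne0}(x-k^{-2})$, whose nonleading coefficients are $O(k_*^{-2})$. So $t_j=o(\rho)$ for each $j>R$. Apply Lemma \ref{spec}(i) with $n=2R$. The remainder is $O(k_*^{-4R-2})=o(\rho)$, and therefore
$$F:=\rho^{-1}\sum_k\ell_k\delta_k\longrightarrow F_\infty=\sum_{j=1}^R\hat t_jc_j,\qquad\max_j|\hat t_j|=1,$$
uniformly in $\mathcal D$.

Next put $g=\sum\ell_k'\gamma_k$. If $\ell'=0$, set $h=0$. Otherwise let $m$ be the least $k$ with $\ell_k'\ne0$. Each difference $k-m$ may be assumed constant or tending to infinity. By Lemma \ref{spec}(ii), $g/(Smq^{2m})$ converges uniformly to a nonzero polynomial with integer coefficients. This polynomial does not vanish at $q_0$. Hence $g'/g=2m/q+O(1)$ on a smaller disc, and $h:=g/g'\to0$ uniformly there.

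In both cases $g-hg'=0$, so
$$\rho^{-1}(f-hf')=F-hF'\longrightarrow F_\infty$$
on a disc about $q_0$. At the chosen points $q$, the derivatives of the left side of orders $0,\dots,R-1$ tend to zero. So the same derivatives of $F_\infty$ vanish at $q_0$. This contradicts the condition on the Wronskian and proves (\ref{trans}).

\step{B2. The estimate for the dimension.} The functions $f$ are uniformly bounded in $\mathcal D$, and hence in $C^{R+1}(\mathcal U)$ once $\mathcal U$ is small. By (\ref{trans}), we can cut $\mathcal U$ into $O(k_f^{3R})$ intervals such that, on each of them, $|f^{(j)}|\gtrsim k_f^{-3R}$ for one fixed $j\le R$.

Consider the set $\{|f|<k_f^{-\tau}\}$ in such an interval, with $k_f$ large. It is empty if $j=0$. Otherwise, by Rolle's theorem, it has at most $2R+1$ components. By the mean value theorem for $j$-th differences, each has length $O(k_f^{-(\tau-3R)/R})$.

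There are $O(k^{R-1})$ functions $f$ with $k_f=k$. Hence $\cE_{R,\tau}\cap\mathcal U$ has zero $d$-dimensional Hausdorff measure whenever
$$\sum_kk^{4R-1-d(\tau-3R)/R}<\infty,$$
that is, for $d>4R^2/(\tau-3R)$. Countably many intervals $\mathcal U$ cover all but a countable subset of $(0,1)$. This proves (i).

\step{C2. The estimate for general divisors.} Fix $q\notin\cE_{R,\tau}$. We first show that, for some $K$,
\begin{equation}\label{first}
|D|\ge\mu_1^{-\tau}\quad\text{whenever $\ell_k\ne0$ for some $k>K$.}
\end{equation}
Otherwise there is a sequence of counterexamples with $K\to\infty$. Along a subsequence the length and the signs are fixed, and each term either is a fixed frequency or has label tending to infinity. Then
$$D=C+n+f(q),$$
where $C$ is a fixed real number, $n$ is an integer, and $f$ comes from the terms of the second kind. In particular, $f\in\mathcal F_{K'}$ with $K'\to\infty$. Both $D$ and $f(q)$ tend to zero. Since $C+\Z$ is discrete, $C+n=0$ eventually. So $|f(q)|=|D|<k_f^{-\tau}$, which contradicts $q\notin\cE_{R,\tau}$.

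Now let $C_1$ be a large constant. If $\mu_1\le C_1\mu_3^2$, then (ii) follows from (\ref{first}). Suppose that $\mu_1>C_1\mu_3^2$, and recall that a frequency with label $k$ equals $k^2+O(1)$. Unless the two highest terms have equal labels and opposite signs,
$$|D|\ge\mu_1-O(\mu_3^2)\ge1 .$$
In the remaining case these two terms, of label $k$, contribute at most $2|\gamma_k|$. Deleting them does not change $\ell$, so (\ref{first}) applies to the other terms. For $C_1$ large we obtain
$$|D|\ge\mu_3^{-\tau}-2|\gamma_k|\ge\tfrac12\mu_3^{-\tau}.$$
This proves (ii). $\Box$

\end{document}
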